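\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{vtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\id}{{\rm id}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\pf}[1][Proof]{\noindent{\it #1:} }
\newcommand{\eop}{$\:\bullet$\medskip}

\begin{document}

\title{On the index constants of a conditional expectation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $E$ be a conditional expectation of finite index on a C*-algebra $A$, and
let $K$ and $L$ be the least numbers $\lambda$ for which
$\lambda\cdot E-\id_A$ is positive and completely positive, respectively.
M.~Frank and E.~Kirchberg proved that $L\le K[K]$. We show that the optimal
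estimate is $L\le n^2+(n-1)t^2/(1+t)$, where $n$ and $t$ are the integer and
the fractional part of $K$, and we determine the set of all pairs $(K,L)$.
This set has gaps: for $K=4$, for instance, the values of $L$ fill
$[4,8]\cup[9,10]\cup\{12,16\}$. More generally, if $K_r$ is the constant
belonging to $r$-positivity, we find the joint range of $(K_r,K_s)$ for all
$r<s\le\infty$ and characterize the sequences $(K_r)$ that occur. In
particular, an $r$-positive mapping $\lambda\cdot E-\id_A$ with
$\lambda<r(r+1)$ is completely positive, and $L\le[K]^2$ whenever $E$ preserves
a faithful tracial state.
\end{abstract}

\medskip\noindent
{\it Primary Classification:} 46L05 \newline
{\it Secondary Classification:} 46L07, 46L10, 46L37.

\bigskip\noindent
Throughout, $A$ is a non-zero C*-algebra, with or without identity, and
$E:A\to B\subseteq A$ is a conditional expectation, that is, a projection of
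norm one onto a C*-subalgebra. Such a mapping is a completely positive
$B$-bimodule map. For $r=1,2,\dots,\infty$ put
\[
K_r(E)=\inf\{\lambda\ge1:\ \lambda\cdot E-\id_A \text{ is $r$-positive}\},
\]
where $\infty$-positive means completely positive. We write $K(E)=K_1(E)$ and
$L(E)=K_\infty(E)$, and call $E$ {\it of finite index} if $K(E)<\infty$. The
integer part of a real number $x$ is $[x]$.

\smallskip\noindent
The constant $K(E)$ goes back to M.~Pimsner and S.~Popa \cite{PP}, who
identified it with the Jones index for subfactors of type ${\rm II}_1$. For
W*-algebras with arbitrary centers it is $L(E)$ that equals the norm of the
index, by the work of M.~Baillet, Y.~Denizeau and J.-F.~Havet \cite{BDH}.
S.~Popa \cite[1.1.6, 1.1.7]{Po} proved that for normal expectations the two
constants are finite simultaneously. M.~Frank and E.~Kirchberg
\cite[Th.~1]{FK} obtained this for all C*-algebras, together with the estimate
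\begin{equation}\label{FK}
K(E)\le L(E)\le K(E)\,[K(E)] .
\end{equation}
They also showed that $K(E)\in\{1\}\cup[2,\infty)$.

\smallskip\noindent
Later work on the relation between the two constants concerns special classes
of algebras. M.~Izumi \cite[Lemma 2.2]{Iz} proved $K(E)=L(E)$ when $B$ has no
non-zero finite-dimensional representation. On matrix algebras both constants
enter the entropy inequalities of L.~Gao and C.~Rouz\'e \cite{GR}, and for
$A={\rm M}_n(\C)$ there are closed formulae for them, due to Gao and Zhao (see
\cite[Prop.~2.6]{GG}) and to S.~Singh and B.~Bergh \cite[\S3.3]{SB}. For
trace-preserving expectations on finite-dimensional algebras $K(E)$ was already
computed in \cite[\S6]{PP}. We know of no earlier improvement of (\ref{FK})
that is valid in general.

\smallskip\noindent
An example indicates what can be expected. Put
\[
g(t)=\frac{t^2}{1+t}\qquad(t\ge0).
\]
A faithful state on ${\rm M}_n(\C)$ with density $\rho$ has
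$K(E)=\|\rho^{-1}\|$ and $L(E)=\Tr(\rho^{-1})$. Let $K=n+t$ with $n\ge2$ and
$0\le t<1$, and give $\rho$ the eigenvalues $1/K,\dots,1/K,(1+t)/K$. Then
$K(E)=K$ and $L(E)=n^2+(n-1)g(t)$. The case $n=2$ is the example by which the
estimate $L(E)\le[K(E)]^2$ is refuted in \cite[Ex.~1.6]{FK}. Our first theorem
says that these states are extremal among all conditional expectations, and it
lists all other possibilities. An interval $[a,b]$ with $b<a$ is understood to
be empty.

\begin{vtheorem}\label{T1}
Let $E$ be a conditional expectation of finite index, and write
$K=K(E)=n+t$ with $n=[K]$. Then
\begin{equation}\label{main}
L(E)\ \le\ n^2+(n-1)\frac{t^2}{1+t}\ =\ K[K]-\frac{Kt}{1+t},
\end{equation}
and equality occurs for every $K\in\{1\}\cup[2,\infty)$.

More precisely, let $K=n+t\ge2$ and $L\ge K$ be given. There is a conditional
expectation with $K(E)=K$ and $L(E)=L$ if and only if one of the following
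holds:
\begin{itemize}
\item[(i)] $L=K$ or $L\le(n-2)K$;
\item[(ii)] $(n-1)^2\le L\le(n-1)^2+(n-2)\,g(1+t)$;
\item[(iii)] $(n-1)^2K/(K-1)\le L\le(n-1)K$;
\item[(iv)] $n^2\le L\le n^2+(n-1)\,g(t)$;
\item[(v)] $n=3$ and $L\in[5,\,5+g(t)]\cup[5+1/(2+t),\,5+t]$.
\end{itemize}
\end{vtheorem}

\noindent
So the upper estimate in (\ref{FK}) is sharp only at the integers. For $K(E)=3$
the possible values of $L(E)$ form the set $\{3\}\cup[4,9/2]\cup\{5,6,9\}$.

\smallskip\noindent
The same question can be answered for any two of the constants $K_r(E)$. For
integers $m>r\ge1$ the function
\[
h_{r,m}(\tau)=\min\{\,r\tau,\ (m-r)\tau+(r-1)g(\tau)\,\}
\]
is an increasing homeomorphism of $[0,\infty)$. Define $G_{r,m}$ on
$[rm,\infty)$ by
\[
G_{r,m}\bigl(rm+h_{r,m}(\tau)\bigr)=m^2+(m-1)g(\tau),
\]
and put $G_{r,m}(k)=-\infty$ for $k<rm$. If $m\ge2r$, and in particular if
$r=1$, then simply $G_{r,m}(k)=m^2+(m-1)g(k/r-m)$ for $k\ge rm$.

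\begin{vtheorem}\label{T2}
Let $1\le r<s\le\infty$ and $K\ge2$. Put $n=[K/r]$ and $c=K/(K-1)$. Let
$R_m=\emptyset$ for $m\le r$, and for $r<m\le n$ let
\begin{align*}
R_m={}&[m^2,\,G_{r,m}(K)]\ \cup\ [m^2+1,\,G_{r,m}(K-1)+1]\\
&\cup\ [m^2+c,\,m^2+K-rm]\ \cup\ [cm^2,\,mK/r].
\end{align*}
As $E$ runs through the conditional expectations with $K_r(E)=K$, the number
$K_s(E)$ runs exactly through the set
\begin{equation}\label{range}
[K,\,sK/r]\ \cap\ \Bigl(\{K\}\cup[K,\,(n-2)K/r]\cup R_{n-1}\cup R_n\Bigr).
\end{equation}
Every value is attained with $A$ finite-dimensional and $B$ commutative. In
particular, the optimal estimate of $L(E)$ in terms of $K=K_r(E)$ is
\begin{equation}\label{opt}
L(E)\le\begin{cases}
K&\text{if } n\le r,\\
G_{r,n}(K)&\text{if } n>r \text{ and } K<rn+1,\\
nK/r&\text{if } n>r \text{ and } K\ge rn+1.
\end{cases}
\end{equation}
\end{vtheorem}

\noindent
{\it Plan of the proof:}\newline
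As in \cite{FK} we work in the discrete part of $A^{**}$. There every
irreducible representation of $A$ splits into finitely many irreducible
representations of $B$, and $E$ is described by positive matrices on the
multiplicity spaces. Instead of estimating a module basis we compute all the
constants $K_r(E)$ exactly from the eigenvalues of these matrices.

\noindent
The matrices belonging to one representation of $B$ have total trace one, and
none of their eigenvalues is smaller than $1/K(E)$. Hence each of them has
either trace one or trace at most $1-1/K(E)$. This dichotomy is the reason why
(\ref{FK}) can be improved, and finite-dimensional examples show that it is the
only constraint. What remains is an extremal problem for states on matrix
algebras, which we solve by convexity.

\medskip\noindent
Section one contains the formula for $K_r(E)$ and the examples, and section two
the extremal problem. In section three we prove both theorems and characterize
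the whole sequences $(K_r(E))_{r\ge1}$. The last section treats automatic
complete positivity, subalgebras without representations of small dimension,
the structure of nearly extremal expectations, and the tracial case.

\section{The discrete part of the bidual}

\noindent
We begin with some notation for lists of inverse eigenvalues.

\begin{definition}{\rm
A {\it string} of length $m$ is a sequence $w=(w_1,\dots,w_m)$ with
$w_1\ge\dots\ge w_m>0$ whose {\it defect} $\delta(w)=1-\sum_l1/w_l$ is
non-negative. It is {\it closed} if $\delta(w)=0$, and {\it $K$-admissible} if
it is closed or $\delta(w)\ge1/K$. For $1\le r\le\infty$ put
$S_r(w)=\sum_{l\le\min(r,m)}w_l$, and call $|w|=S_\infty(w)$ the {\it total}
of $w$.}
\end{definition}

\noindent
The Cauchy--Schwarz inequality and the monotonicity of $w$ give
\begin{equation}\label{basic}
|w|\ge\frac{m^2}{1-\delta(w)},\qquad
S_s(w)\le\frac sr\,S_r(w)\ \ (r\le s),\qquad
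S_r(w)\ge rm\ \ (r\le m).
\end{equation}
Let $K>1$ and $c=K/(K-1)$. We shall repeatedly use two facts. A $K$-admissible
string of length $m$ which is not closed has total at least $cm^2$. Conversely,
for each $T\ge cm^2$ the constant string of length $m$ and total $T$ is
$K$-admissible.

\smallskip\noindent
Now let $E$ be of finite index. Put $M=A^{**}$ and $N=B^{**}\subseteq M$, and
keep the letter $E$ for the normal extension. By Kaplansky's density theorem
$x\le K(E)E(x)$ for all positive $x\in M$. The next proposition is known, see
\cite[Prop.~1.3, Cor.~1.4]{FK} and \cite[1.1.2]{Po}. We include a short proof.

\begin{proposition}\label{atomic}
The algebras $M$ and $N$ have the same identity, and $pMp$ is
finite-dimensional for every minimal projection $p$ of $N$. The supremum $z_M$
of the minimal projections of $M$ equals the supremum $z_N$ of the minimal
projections of $N$.
\end{proposition}

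\pf
Let $K=K(E)$. Since $E(1_M-1_N)=1_NE(1_M-1_N)=0$, we have $1_M=1_N$. If $p$ is
minimal in $N$, then $E(x)=\varphi(x)p$ on $pMp$ for a faithful state $\varphi$,
and $\varphi(q)\ge1/K$ for each non-zero projection $q\le p$. So $pMp$ contains
at most $[K]$ pairwise orthogonal non-zero projections and is
finite-dimensional. In particular $z_N\le z_M$.

Let $q$ be minimal in $M$, and suppose $E(q)(1-z_N)\ne0$. Then
$E(q)\ge\varepsilon e$ for some $\varepsilon>0$ and some non-zero projection
$e\le1-z_N$ of $N$. The algebra $eNe$ has no minimal projections, so it has a
sequence of unitaries $u_i$ tending to zero $\sigma$-weakly. As $q$ is an
operator of rank one in a type I factor summand of $M$, also $u_iqu_i^*\to0$
$\sigma$-weakly. But $E(u_iqu_i^*)=u_iE(q)u_i^*\ge\varepsilon e$, contradicting
normality. Hence $q\le KE(q)\le Kz_N$, and $z_M\le z_N$.
\eop

\noindent
Let $\pi$ and $\sigma$ run through the classes of irreducible representations
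of $A$ and of $B$, respectively, extended normally to the biduals. Put
$d_\sigma=\dim H_\sigma\in\{1,2,\dots,\infty\}$. For $z=z_M=z_N$ we have a unital
normal inclusion of $Nz\cong\prod_\sigma{\rm B}(H_\sigma)$ in
$Mz\cong\prod_\pi{\rm B}(H_\pi)$. Therefore
\begin{equation}\label{dec}
H_\pi=\bigoplus_\sigma H_\sigma\otimes V_{\pi\sigma},\qquad
\pi(b)=\bigoplus_\sigma\sigma(b)\otimes1\quad(b\in N)
\end{equation}
with certain Hilbert spaces $V_{\pi\sigma}$.

Fix $\sigma$, choose matrix units $e_{ij}$ for the summand ${\rm B}(H_\sigma)$
of $N$, and let $p=e_{11}$. Then $pMp\cong\prod_\pi{\rm B}(V_{\pi\sigma})$ is
finite-dimensional. The state $\varphi$ of the preceding proof is given by
positive invertible matrices $\rho_{\pi\sigma}$ on the non-zero spaces
$V_{\pi\sigma}$, and
\begin{equation}\label{one}
\sum_\pi\Tr(\rho_{\pi\sigma})=1 .
\end{equation}
For $x\in M$ let $x_{\pi\sigma}$ be the compression of $\pi(x)$ to
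$H_\sigma\otimes V_{\pi\sigma}$. The identities
$e_{1i}E(x)e_{j1}=\varphi(e_{1i}xe_{j1})p$ say that
\begin{equation}\label{form}
\sigma(E(x))=\sum_\pi\bigl(\id\otimes\Tr(\rho_{\pi\sigma}\,\cdot\,)\bigr)
(x_{\pi\sigma}).
\end{equation}
For $V_{\pi\sigma}\ne0$ let $w^{\pi\sigma}$ be the string of eigenvalues of
$\rho_{\pi\sigma}^{-1}$. For fixed $\pi$ we call these the {\it strings of
$\pi$}. Finally, let $\kappa_r(\pi)$ be the infimum of the numbers
$\lambda\ge0$ for which $\pi\circ(\lambda\cdot E-\id_A)$ is $r$-positive.

The following formula extends the finite-dimensional ones of \cite{PP,GG,SB} to
arbitrary C*-algebras. For the use of such partial sums of eigenvalues as tests
of $r$-positivity compare also \cite{CK}.

\begin{proposition}\label{local}
Let $E$ be of finite index. For $1\le r\le\infty$,
\begin{equation}\label{kappa}
K_r(E)=\sup_\pi\kappa_r(\pi),\qquad
\kappa_r(\pi)=\sum_\sigma S_{rd_\sigma}(w^{\pi\sigma}).
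\end{equation}
All strings $w^{\pi\sigma}$ are $K(E)$-admissible, and for each $\pi$ their
lengths add up to at most $K(E)$.
\end{proposition}

\pf
We first compute $\kappa_1(\pi)$. The mapping $\pi\circ(\lambda\cdot E-\id)$ is
positive on $A$ if and only if it is positive on
$M={\rm B}(H_\pi)\oplus\ker\pi$, and on $\ker\pi$ it is positive for all
$\lambda\ge0$. Write $\theta_\xi=\langle\xi,\cdot\,\rangle\xi$. By normality the
condition becomes
\begin{equation}\label{rankone}
\theta_\xi\le\lambda\,\pi(E(\theta_\xi))\qquad(\xi\in H_\pi).
\end{equation}
By continuity it suffices to test vectors $\xi$ with finitely many non-zero
components $\xi_\sigma$ in (\ref{dec}).

Consider one component, and put $w=w^{\pi\sigma}$, of length $m$. Write
$\xi_\sigma=\sum_l\xi_l\otimes v_l$, where $(v_l)$ is an orthonormal basis with
$\rho_{\pi\sigma}v_l=w_l^{-1}v_l$. Define $Y_\sigma:V_{\pi\sigma}\to H_\sigma$ by
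$Y_\sigma v_l=w_l^{-1/2}\xi_l$. By (\ref{form}),
$\sigma(E(\theta_\xi))=\sum_lw_l^{-1}\theta_{\xi_l}=Y_\sigma Y_\sigma^*$. Thus
$D=\pi(E(\theta_\xi))=\bigoplus_\sigma Y_\sigma Y_\sigma^*\otimes1$ has finite
rank, and its range contains $\xi$. With inverses taken on the ranges,
(\ref{rankone}) holds for $\xi$ if and only if
$\langle\xi,D^{-1}\xi\rangle\le\lambda$. The contribution of $\sigma$ to this
inner product is
\[
\sum_l\langle\xi_l,(Y_\sigma Y_\sigma^*)^{-1}\xi_l\rangle
=\sum_lw_l\,\langle v_l,Qv_l\rangle,\qquad
Q=Y_\sigma^*(Y_\sigma Y_\sigma^*)^{-1}Y_\sigma .
\]
Here $Q$ is a projection of rank at most $d_\sigma$. The numbers
$\langle v_l,Qv_l\rangle$ lie in $[0,1]$ and have sum at most $d_\sigma$, so the
contribution is at most $S_{d_\sigma}(w)$. Equality holds if the first
$\min(d_\sigma,m)$ vectors $\xi_l$ are orthonormal and the others vanish. Since
the components can be chosen independently, this gives the formula for
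$\kappa_1(\pi)$.

The computation used only (\ref{dec}) and (\ref{form}). For finite $r$ these
hold for $\id_{{\rm M}_r}\otimes E$ with $\C^r\otimes H_\sigma$ in place of
$H_\sigma$ and with the same matrices $\rho_{\pi\sigma}$. This gives
$\kappa_r(\pi)$, and $\kappa_\infty(\pi)=\sup_r\kappa_r(\pi)$. The first formula
in (\ref{kappa}) holds because irreducible representations detect positivity
and $\kappa_r(\pi)\ge1$.

In particular $\sum_\sigma S_1(w^{\pi\sigma})\le K(E)$. By (\ref{basic}) this
bounds the sum of the lengths. It also shows that every eigenvalue of every
$\rho_{\pi\sigma}$ is at least $1/K(E)$. By (\ref{one}),
$\delta(w^{\pi\sigma})=\sum_{\pi'\ne\pi}\Tr(\rho_{\pi'\sigma})$, which is
therefore zero or at least $1/K(E)$.
\eop

\noindent
From (\ref{basic}) and (\ref{kappa}) we get, for $r\le s$,
\begin{equation}\label{ratio}
\kappa_r(\pi)\le\kappa_s(\pi)\le\frac sr\,\kappa_r(\pi),\qquad
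K_r(E)\le K_s(E)\le\frac sr\,K_r(E),
\end{equation}
and $K_r(E)=L(E)$ for all $r\ge[K(E)]$. If $K(E)<2$, all eigenvalues of the
matrices $\rho_{\pi\sigma}$ exceed $1/2$. By (\ref{one}) every string is then
equal to $(1)$, and each $\pi$ has only one string. So in this case $K_r(E)=1$
for all $r$.

\smallskip\noindent
The next example shows that every finite family of admissible strings occurs.

\begin{example}\label{model}{\rm
Let $K\ge2$, and let $w^1,\dots,w^p$ be $K$-admissible strings with lengths $m_j$
and defects $\delta_j$. Put $I=\{j:\delta_j>0\}$, and embed $B_0=\C^p$ in
\[
A_0={\rm B}\bigl(\C^{m_1}\oplus\dots\oplus\C^{m_p}\bigr)\oplus\C^I
\qquad\text{by}\qquad
b\mapsto\Bigl(\bigoplus_jb_j1_{m_j},\ (b_j)_{j\in I}\Bigr).
\]
Let $\rho_j$ be the diagonal matrix with entries $1/w^j_l$, and let $x_{jj}$ be
the $j$-th diagonal block of $x$. The formula
$E_0(x,y)_j=\Tr(\rho_jx_{jj})+\delta_jy_j$, with the last term omitted for
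$j\notin I$, defines a conditional expectation onto $B_0$. Let $E$ be the direct
sum of $E_0$ and the state $(1/K,1-1/K)$ on $\C^2$. It has the form
(\ref{form}), so (\ref{kappa}) applies. The first summand of $A_0$ has the
strings $w^1,\dots,w^p$. The remaining summands contribute the numbers
$1/\delta_j$ $(j\in I)$, $K$ and $K/(K-1)$, the largest of which is $K$. Hence
\[
K_r(E)=\max\Bigl\{K,\ \sum_jS_r(w^j)\Bigr\}\qquad(1\le r\le\infty).
\]
}
\end{example}

\section{States on matrix algebras}

\noindent
Closed strings of length $m$ correspond to faithful states on ${\rm M}_m(\C)$,
for which $K_r(E)=S_r(w)$ and $L(E)=|w|$. For $r=1$ the extremal states are
those of the introduction. For $r>1$ a second family competes with them, which
explains the minimum in the definition of $h_{r,m}$.

\begin{proposition}\label{states}
Let $m>r\ge1$ and $k\ge rm$. The totals of the closed strings $w$ of length $m$
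with $S_r(w)\le k$ fill exactly the interval $[m^2,G_{r,m}(k)]$. The function
$G_{r,m}$ is convex on $[rm,\infty)$.
\end{proposition}

\pf
Every number $T\ge m^2$ can be written uniquely as $T=m^2+(m-1)g(\tau)$ with
$\tau\ge0$. For the first assertion it suffices to show that the minimum of
$S_r$ over the closed strings of length $m$ and total $T$ is
$rm+h_{r,m}(\tau)$. Put $a=m+\tau$, $b=m+(m-1)\tau$ and
\[
w^+=\Bigl(a,\dots,a,\frac a{1+\tau}\Bigr),\qquad
w^-=\Bigl(b,\frac b{1+\tau},\dots,\frac b{1+\tau}\Bigr).
\]
Both are closed strings of total $T$, and
\[
S_r(w^+)=rm+r\tau,\qquad S_r(w^-)=rm+(m-r)\tau+(r-1)g(\tau).
\]
Suppose that $w$ is a closed string of length $m$ and total $T$ for which
$S=S_r(w)$ is smaller than both numbers. By (\ref{basic}), $\tau>0$.

Let ${\bf1}=(1,\dots,1)$. For $1\le p<m$ let $u^p$ be the vector whose first $p$
entries are $1-p/m$ and whose other entries are $-p/m$. We also write $S_r$ for
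the sum of the first $r$ entries of an arbitrary vector. Then
$S_r(u^p)=\min(r,p)-rp/m>0$ and
\[
w=\frac Tm{\bf1}+\sum_{p=1}^{m-1}(w_p-w_{p+1})u^p .
\]
Consequently $w$ is a convex combination of the vectors
\[
x^p=\frac Tm{\bf1}+\frac{S-rT/m}{S_r(u^p)}\,u^p\qquad(1\le p<m).
\]
Each $x^p$ is non-increasing, has sum $T$ and satisfies $S_r(x^p)=S$.

If $p\ge r$, the largest entry of $x^p$ is $S/r<a$. So $x^p$ lies in the relative
interior of the simplex $\{x:\sum_l x_l=T,\ x_l\le a\text{ for all }l\}$, whose
vertices are the permutations of $w^+$. If $p<r$, the smallest entry of $x^p$ is
\[
\frac{T-S}{m-r}>\frac{T-S_r(w^-)}{m-r}=\frac b{1+\tau}.
\]
So $x^p$ lies in the relative interior of the simplex
$\{x:\sum_l x_l=T,\ x_l\ge b/(1+\tau)\text{ for all }l\}$, whose vertices are the
permutations of $w^-$. The function $\Phi(x)=\sum_l1/x_l$ is strictly convex on
$(0,\infty)^m$ and equals one at all these vertices. Hence $\Phi(x^p)<1$ for
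every $p$, and $\Phi(w)<1$. This contradicts the assumption that $w$ is closed.

Finally, $G_{r,m}$ is the maximum of the two functions obtained by replacing
$h_{r,m}$ with one of its two branches. In terms of $\tau$ their derivatives are
\[
\frac{(m-1)g'(\tau)}r\qquad\text{and}\qquad
\frac{(m-1)g'(\tau)}{m-r+(r-1)g'(\tau)} .
\]
Both increase with $\tau$, because $g'(\tau)=1-(1+\tau)^{-2}$ does. So $G_{r,m}$
is convex.
\eop

\section{The joint range of the constants}

\pf[Proof of Theorem \ref{T2}]
We abbreviate $G_m=G_{r,m}$.

\smallskip\noindent
{\it Step 1: necessity for $s=\infty$.}
Let $K_r(E)=K$, and consider the compact set
\[
X=\bigl[0,\ \max\{K,(n-2)K/r\}\bigr]\cup R_{n-1}\cup R_n .
\]
By (\ref{kappa}) and (\ref{ratio}), $K_s(E)$ belongs to (\ref{range}) as soon as
$\kappa_s(\pi)\in X$ for every $\pi$. Fix $\pi$, and let $w^1,\dots,w^p$ be its
strings, numbered so that $w=w^1$ has the greatest length $m$. Since
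$K(E)\le K$,
\begin{equation}\label{hyp}
\text{the strings $w^j$ are $K$-admissible, and}\quad\sum_jS_r(w^j)\le K .
\end{equation}
We deduce from (\ref{hyp}) alone that $T=\kappa_\infty(\pi)=\sum_j|w^j|$ lies in
$X$.

If $m\le r$, then $T\le K$. Let $m>r$. By (\ref{basic}) we have $rm\le K$, that
is $m\le n$, and $T=\sum_jS_m(w^j)\le mK/r$. This settles the case $m\le n-2$. So
let $m\in\{n-1,n\}$. We show that $T\in R_m$. If $w$ is not closed, then
$cm^2\le T\le mK/r$, as required.

Let $w$ be closed, and put $v=\sum_{j\ge2}|w^j|$. We have
\[
\sum_{j\ge2}S_r(w^j)\le K-rm<2r\le r(r+1).
\]
By (\ref{basic}) the strings $w^j$ with $j\ge2$ therefore have length at most
$r$. Hence $v=\sum_{j\ge2}S_r(w^j)\le K-rm$ and $S_r(w)\le K-v$. Proposition
\ref{states} yields
\[
m^2+v\le T\le G_m(K-v)+v .
\]
If $0<v<2$, there is just one further string, namely $(v)$, and its admissibility
means that $v=1$ or $v\ge c$. As $c\le2$, we always have $v\in\{0,1\}$ or
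$v\ge c$. For $v=0$ and $v=1$ the number $T$ lies in the first and in the second
interval of $R_m$, respectively. For $v\ge c$ the convexity of
$v\mapsto G_m(K-v)+v$ on $[1,K-rm]$ gives
\[
m^2+c\le T\le\max\{\,G_m(K-1)+1,\ m^2+K-rm\,\},
\]
so $T$ lies in the second or in the third interval.

\smallskip\noindent
{\it Step 2: necessity for finite $s$.}
If $m\le s$, then $\kappa_s(\pi)=T\in X$. Otherwise $r<s<m\le n$. If $s\le n-2$,
then $\kappa_s(\pi)\le(n-2)K/r$ by (\ref{ratio}). There remains the case $s=n-1$,
$m=n$. Since $K\ge n$, we have $c\le n/(n-1)$, and
\[
c(n-1)^2\le n(n-1)\le S_{n-1}(w)\le\kappa_{n-1}(\pi)\le(n-1)K/r .
\]
Thus $\kappa_s(\pi)\in R_{n-1}$.

\smallskip\noindent
{\it Step 3: the sets $R_m$.}
Let $r<m\le n$. Every $T\in R_m$ is the sum of the totals of one or two strings
of length at most $m$ which satisfy (\ref{hyp}). Indeed, according to the
interval containing $T$, take
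\begin{itemize}
\item a closed string of length $m$ and total $T$ with $S_r\le K$;
\item a closed string of length $m$ and total $T-1$ with $S_r\le K-1$, together
with the string $(1)$;
\item the string $(m,\dots,m)$ of length $m$, together with the string $(T-m^2)$;
\item the constant string of length $m$ and total $T$.
\end{itemize}
The first two choices are possible by Proposition \ref{states}. By (\ref{basic})
it follows that $R_m\subseteq[m^2,mK/r]$. If $T\ge K$ and $m\le s$, then Example
\ref{model} provides an expectation with $K_r(E)=K$ and $K_s(E)=T$.

Next we claim that
\begin{equation}\label{cover}
R_m\supseteq[(m-1)K/r,\ mK/r]\qquad(r<m\le n-2).
\end{equation}
Here $m\ge2$ and $K\ge r(m+2)\ge rm+h_{r,m}(2)$. Therefore
\[
G_m(K)\ge m^2+\frac43(m-1)\ge m^2+\frac{m^2}{m+1}\ge m^2+\frac{m^2}{K-1}=cm^2 .
\]
So the first and the last interval of $R_m$ cover $[m^2,mK/r]$. Since
$(m-1)K/r\ge(m-1)(m+2)\ge m^2$, this proves (\ref{cover}).

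\smallskip\noindent
{\it Step 4: sufficiency.}
Let $T$ belong to (\ref{range}). If $T=K$, use the state $(1/K,1-1/K)$ on $\C^2$.
If $K<T\le(n-2)K/r$, choose $m$ with $(m-1)K/r<T\le mK/r$. Then
$r<m\le\min(s,n-2)$, and $T\in R_m$ by (\ref{cover}), so Step 3 applies. In the
remaining case $T>(n-2)K/r$ and $T\in R_{n-1}\cup R_n$. From $T\le sK/r$ we get
$s\ge n-1$. If $T\in R_n$, then $T\ge n^2>(n-1)K/r$, and so $s\ge n$. Again Step
3 applies.

\smallskip\noindent
To obtain (\ref{opt}) we find the maximum of (\ref{range}) for $s=\infty$. If
$n\le r$, the set is $\{K\}$. If $n>r$, its elements outside $R_n$ are at most
$(n-1)K/r<n^2$, so its maximum is that of $R_n$. For $K\ge rn+1$ the last
interval of $R_n$ is non-empty, and the maximum is $nK/r$. For $K<rn+1$ only the
first interval is non-empty.
\eop

\pf[Proof of Theorem \ref{T1}]
The case $K<2$ was treated after (\ref{ratio}). For $K\ge2$ apply Theorem
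\ref{T2} with $r=1$ and $s=\infty$. Since $K<n+1$, the set $R_n$ is the interval
(iv), and (\ref{opt}) becomes (\ref{main}).

If $n=2$, then $R_{n-1}$ is empty, and (ii) and (iii) admit no value $L>K$. Let
$n\ge3$. The first and the last interval of $R_{n-1}$ are (ii) and (iii). The
other two have the right end points
\[
(n-1)^2+1+(n-2)g(t)\qquad\text{and}\qquad(n-1)^2+1+t .
\]
For $n=3$ they are the intervals in (v). For $n\ge4$ they are contained in (ii),
because $g(1+t)-g(t)\ge g(1)=1/2$ and $g(1+t)\ge(1+t)/2$ by the convexity of $g$.
\eop

\noindent
We now consider all the constants at once. Call $(k_r)_{r\ge1}$ an {\it index
sequence} if there is a conditional expectation $E$ of finite index with
$K_r(E)=k_r$ for every $r$. The constant index sequences are those with value in
$\{1\}\cup[2,\infty)$. By section one every other index sequence satisfies
\begin{equation}\label{shape}
2\le k_1\le\dots\le k_{q-1}<k_q=k_{q+1}=\dots,\qquad
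k_1\ge\frac{k_2}2\ge\frac{k_3}3\ge\dots
\end{equation}
for some $q\ge2$. Only one further condition is needed, and it concerns the last
jump.

\begin{theorem}\label{T3}
Let $(k_r)$ satisfy {\rm(\ref{shape})}, and put $c=k_1/(k_1-1)$. If
$k_q\ge cq^2$, then $(k_r)$ is an index sequence. If $k_q<cq^2$, then it is an
index sequence if and only if there are a closed string $w$ of length $q$ and a
possibly empty $k_1$-admissible string $w'$ of length less than $\sqrt q$ such
that
\begin{equation}\label{last}
S_r(w)+S_r(w')\le k_r\quad(r<q),\qquad|w|+|w'|=k_q .
\end{equation}
In particular, $k_q\ge q^2$ is necessary. Every index sequence is attained with
$A$ finite-dimensional and $B$ commutative.
\end{theorem}

\pf
Assume that $k_q\ge cq^2$ or that (\ref{last}) can be satisfied. In both cases
$k_q\ge q^2$, so $k_s\ge sq$ for $s\le q$ by (\ref{shape}). For $s<q$ it follows
that $c\le q/(q-1)\le(s+1)/s$ and $k_s\ge s(s+1)\ge cs^2$. Hence the constant
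string of length $s$ and total $k_s$ is $k_1$-admissible. Its $r$-th partial sum
is $\min(1,r/s)\,k_s\le k_r$. Example \ref{model} with $K=k_1$ gives an
expectation $E_s$ with $K_r(E_s)\le k_r$ for all $r$ and $K_s(E_s)=k_s$. We obtain
$E_q$ in the same way, using the constant string if $k_q\ge cq^2$ and the strings
$w,w'$ otherwise. The direct sum $E_1\oplus\dots\oplus E_q$ has the index
sequence $(k_r)$.

Conversely, let $k_r=K_r(E)$ for all $r$, and let $k_q<cq^2$. Take any $\pi$ with
$\kappa_q(\pi)>k_{q-1}$. Then $\kappa_q(\pi)>\kappa_{q-1}(\pi)$, so $\pi$ has a
string $w$ of length at least $q$. Hence $k_1\ge q$ and
\[
|w|\le\kappa_\infty(\pi)\le k_q<cq^2\le\frac{q^3}{q-1}<(q+1)^2 .
\]
It follows that $w$ has length exactly $q$ and is closed.

If $\pi$ has no other string, let $w'$ be empty. Otherwise let $v$ be the sum of
the totals of the other strings, and let $m$ be their greatest length. Then
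$k_1\ge q+1$ and
\[
m^2\le v<(c-1)q^2=\frac{q^2}{k_1-1}\le q\le k_1-1 .
\]
If there is exactly one other string, call it $w'$. If there are several, then
$v\ge m^2+1>cm^2$, and we let $w'$ be the constant string of length $m$ and total
$v$. It is $k_1$-admissible, and by (\ref{basic}) the number
$S_r(w')=\min(1,r/m)\,v$ does not exceed the sum of the $r$-th partial sums of
the strings it replaces.

In all cases $S_r(w)+S_r(w')\le k_r$ for every $r$, and
$|w|+|w'|=\kappa_\infty(\pi)$. By the choice of $\pi$ this total can be made
arbitrarily close to $k_q$. Only finitely many lengths are possible, all entries
lie in $[1,k_1]$, and the conditions on $w$ and $w'$ are preserved under limits.
So (\ref{last}) follows by compactness.
\eop

\section{Further results}

\noindent
The first line of (\ref{opt}) is a criterion for complete positivity which does
not depend on the size of $A$.

\begin{corollary}
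If $1\le\lambda<r(r+1)$ and $\lambda\cdot E-\id_A$ is $r$-positive, then it is
completely positive.
\end{corollary}

\noindent
The bound cannot be enlarged. For the normalized trace on ${\rm M}_{r+1}(\C)$ and
$\lambda=r(r+1)$ one obtains M.-D.~Choi's example \cite{Choi} of an $r$-positive
mapping which is not $(r+1)$-positive.

\smallskip\noindent
Next we give the sharp quantitative form of M.~Izumi's result
\cite[Lemma 2.2]{Iz}.

\begin{corollary}
Let $d\ge1$ be an integer and $K\ge2$. Consider the conditional expectations with
$K(E)=K$ for which every irreducible representation of $B$ has dimension at least
$d$. Their constants $L(E)$ fill exactly the set {\rm(\ref{range})} with $r=d$
and $s=\infty$. In particular, $L(E)=K(E)$ if $K<d(d+1)$.
\end{corollary}

\pf
By (\ref{kappa}) the strings of each $\pi$ satisfy (\ref{hyp}) with $r=d$, and
Step 1 of the proof of Theorem \ref{T2} used nothing else. Conversely, if
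$K_d(F)=K$, then $E=\id_{{\rm M}_d}\otimes F$ belongs to the class considered,
and $L(E)=L(F)$.
\eop

\noindent
The top interval in Theorem \ref{T1} has a structural meaning. Recall that a
C*-algebra is $n$-homogeneous if all its irreducible representations have
dimension $n$.

\begin{proposition}\label{rigid}
Let $2\le K=K(E)<\infty$ and $n=[K]$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $L(E)>(n-1)K$.
\item[(ii)] $A$ has a non-zero $n$-homogeneous closed ideal whose elements
commute with $B$.
\item[(iii)] $L(E)\ge n^2$.
\end{itemize}
\end{proposition}

\pf
Assume (i). Let $J$ be the closed ideal generated by the entries of the negative
parts of the matrices $(n-1)K\,(\id\otimes E)(x)-x$, where $x\in{\rm M}_r(A)$ is
positive and $r\ge1$. Then $\pi(J)\ne0$ if and only if
$\kappa_\infty(\pi)>(n-1)K$. In particular $J\ne0$. Let $\pi(J)\ne0$. Some string
$w=w^{\pi\sigma}$ has length at least $n$, since otherwise
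$\kappa_\infty(\pi)=\kappa_{n-1}(\pi)\le(n-1)K$. By Proposition \ref{local} it is
the only string of $\pi$, and its length is $n$. Moreover $d_\sigma=1$, because
$S_2(w)\ge2n>K$. So $\pi$ has dimension $n$ and maps $B$ to the scalars. These
representations separate the points of $J$, and (ii) follows.

Assume (ii). An irreducible representation of the ideal extends to an
$n$-dimensional irreducible representation $\pi$ of $A$ which maps $B$ to the
scalars. Then $\pi$ has a string of length $n$, and $L(E)\ge n^2$ by
(\ref{basic}). Finally, (iii) implies (i) because $K<n+1$.
\eop

\noindent
As a consequence, the estimate $L(E)\le[K(E)]^2$, which fails in general, holds
in the tracial case.

\begin{corollary}
Let $E$ be of finite index, and suppose that ${\rm tr}\circ E={\rm tr}$ for a
faithful tracial state ${\rm tr}$ on $A$. Then $L(E)\le[K(E)]^2$. Within this
class equality occurs for every value $K(E)\in\{1\}\cup[2,\infty)$.
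\end{corollary}

\pf
We may assume $K=K(E)\ge2$. Put $n=[K]$. It suffices to show that
$\kappa_\infty(\pi)>(n-1)K$ implies $\kappa_\infty(\pi)=n^2$. Let $J$, $\sigma$
and $w$ be as in the preceding proof. The string $w$ is closed, because
$\delta(w)\le1-n/K<1/K$. By (\ref{one}) and (\ref{form}) we get
$\sigma(E(x))=\Tr(\rho_{\pi\sigma}\pi(x))$ for all $x\in A$. For $x,y\in J$ and
$b\in B$,
\[
{\rm tr}\bigl(b\,E(xy-yx)\bigr)={\rm tr}(bxy)-{\rm tr}(ybx)=0,
\]
so $E(xy)=E(yx)$. Since $\pi(J)={\rm M}_n(\C)$, the matrix $\rho_{\pi\sigma}$ is
the density of the normalized trace, and $\kappa_\infty(\pi)=n^2$. Equality is
attained by the direct sum of the normalized trace on ${\rm M}_n(\C)$ and the
state $(1/K,1-1/K)$ on $\C^2$.
\eop

\end{document}
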